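\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{alem}{Lemma}[section]
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{ex}{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathcal W}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}}

\title{Uniqueness of Stationary Equilibrium in Search by Committee}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study sequential search by a committee whose members have independent private values and vote on each alternative. Uniqueness of stationary equilibrium has been known under unanimity, and among the symmetric equilibria of a symmetric committee. We prove it for every quota, with members who differ arbitrarily in their log-concave value distributions, discount factors, and search costs. The only exception is a knife-edge case involving veto members who do not discount. The result extends to all rules built from nested quotas, including bicameral and two-tier voting. For these rules, we find the condition on the value distribution that is necessary and sufficient for uniqueness to be guaranteed. Under weighted majority rule, by contrast, uniqueness can fail even with i.i.d.\ uniform values. It is restored under every rule without vetoes when values are bounded and frictions are small. Under nested quotas, expected search duration rises with every quota and falls with every member's search cost.
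\end{abstract}

\section{Introduction}

Departments hire, boards approve projects, and families buy houses by examining alternatives one at a time and voting on whether to stop. This problem was formulated as a stopping game by \citet{S73}, \citet{KYN80}, and \citet{YNK82}. \citet{AAV10} and \citet{CJ10} made it a standard model of collective decision making. The model is used to ask how the voting rule and the composition of a committee affect its standards and its speed. Such questions have definite answers only if one knows which equilibrium is played.

Two uniqueness results are available for independent private values. \citet{F05} gives conditions for uniqueness when acceptance requires unanimous consent. \citet{AAV10} allow any quota, but assume identical members, and prove that there is exactly one \emph{symmetric} stationary equilibrium when the density of values is log-concave. To our knowledge, the case of a heterogeneous committee has remained open, even for three members voting by simple majority. The difficulty is that a member can be outvoted. A more lenient colleague saves her time, but also forces more bad alternatives on her, so her own standard can move in either direction.

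This paper resolves the question. Each member has her own value distribution, discount factor, and search cost, and the voting rule can be any monotone family of winning coalitions. There are three sets of results.

First, Theorem~\ref{th:unique} shows that the stationary equilibrium is unique under every \emph{compound quota rule}. In such a rule, members are arranged in nested subcommittees, each deciding by its own quota. Majority and supermajority rules, vetoes, concurrent majorities in several chambers, and two-tier voting all have this form. The value distributions must satisfy a condition that we call \emph{regularity}, which is weaker than log-concavity. Theorem~\ref{th:sharp} shows that this condition is exact: every distribution that violates it gives rise to multiple equilibria in some bicameral committee of identical members. In particular, an increasing hazard rate is enough under unanimity, but is not enough in general.

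Second, some restriction on the voting rule is needed. Example~\ref{ex:weighted} exhibits a weighted majority rule with two equilibria in which all values are uniform on $[0,1]$. Two positive results survive for general rules. Distinct equilibria must have distinct expected durations (Proposition~\ref{pr:duration}). If no member has a veto and values are bounded, the equilibrium is unique whenever discounting and search costs are small enough (Theorem~\ref{th:patient}).

Third, we obtain comparative statics for heterogeneous committees. Raising any quota lengthens the search. Making delay more costly for any member shortens it and strictly lowers that member's standard.

The proofs describe each member by two probabilities: that she votes yes, and that she voted yes given that the alternative was accepted. Her equilibrium condition depends on the rest of the committee only through the second probability and the expected duration. Under a compound quota rule, any rise in the probability of acceptance can be traced to a member for whom both probabilities rise. But a shorter search and a greater say in the outcome should both make that member more demanding, which rules out a second equilibrium.

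Several ingredients are classical. To locate the member, we select at each level of the hierarchy the voter whose odds change by the largest factor. This is the device behind uniqueness under gross substitutes, as in \citet{ABH59}. The monotonicity of independent trials conditioned on their sum goes back to \citet{E65} and \citet{JP83}, and we prove the version that we need. Lemma~\ref{lem:convex} adapts the strict monotonicity of the mean map of an exponential family \citep{BN78}. Compound voting rules are due to \citet{S62}.

Other work on committee search changes the structure of preferences. \citet{CJ10} allow general preferences over a space of proposals and study which members influence the decision, with an emphasis on patient committees. \citet{MS13} study specialists with interdependent values under unanimity. \citet{IKS17} consider heterogeneous members in a model where a single pivotal voter controls the outcome. We keep the independent private values of \citet{AAV10}, so our results do not subsume these analyses.

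Section~\ref{sec:model} sets up the game, and Section~\ref{sec:mult} shows how uniqueness can fail. Section~\ref{sec:structure} develops the conditions on distributions and rules that Section~\ref{sec:unique} uses to prove the main theorems. Applications and comparative statics follow in Sections~\ref{sec:app} and~\ref{sec:cs}, and Section~\ref{sec:concl} lists what remains open. Longer proofs are in the appendix.

\section{The model}\label{sec:model}

A committee $N=\{1,\dots,n\}$ examines one alternative in each period. Member $i$ values it at $X_i$. Values are independent across members and periods, and $X_i$ has an atomless distribution $F_i$ with finite mean $\mu_i$. We write $\bar F_i=1-F_i$, and $\bar x_i\le\infty$ for the supremum of the support.

A \emph{voting rule} is a family $\W$ of subsets of $N$ that contains $N$, does not contain $\varnothing$, and is closed under taking supersets. Member $i$ is a \emph{veto member} if $N\setminus\{i\}\notin\W$. The \emph{quota rule} with quota $q$ is $\{S:|S|\ge q\}$. A \emph{weighted majority rule} has the form $\{S:\sum_{i\in S}w_i\ge q\}$ with positive weights.

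After seeing her value, each member votes yes or no. If the set of yes votes belongs to $\W$, the alternative is accepted, member $i$ receives $X_i$, and the game ends. Otherwise, she pays a cost $c_i\ge0$ and discounts the next period by $\delta_i\in(0,1]$. If search never ends, she bears only the discounted sum of her costs. Throughout, postponing an average alternative is costly:
\begin{equation}\label{eq:friction}
(1-\delta_i)\mu_i+c_i>0,\qquad i\in N.
\end{equation}
This covers both pure discounting with positive values and pure search costs.

As usual, we consider stationary strategies in which members vote as if they were pivotal. An \emph{equilibrium} is thus a vector of cutoffs $v$ such that, when each member $i$ votes yes exactly if $X_i\ge v_i$, her expected payoff following a rejection is $v_i$. No symmetry is imposed.

\subsection{Continuation payoffs}

Given cutoffs $v$, let $A(v)$ be the event that the current alternative is accepted, and let $P$ be its probability. The expected duration of search is $1/P$. The recursion for member $i$'s continuation payoff is
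\[
v_i=-c_i+\delta_i\bigl(\E[X_i\mathbf 1_{A(v)}]+(1-P)v_i\bigr).
\]
Define her \emph{delay cost} by $\kappa_i(z)=((1-\delta_i)z+c_i)/\delta_i$. This function is nondecreasing, and $\kappa_i(\mu_i)>0$ by \eqref{eq:friction}. The recursion becomes
\begin{equation}\label{eq:bellman}
\kappa_i(v_i)=\E\bigl[(X_i-v_i)\mathbf 1_{A(v)}\bigr],\qquad i\in N.
\end{equation}

\subsection{Characterization of equilibrium cutoffs}

Let $a_i=\bar F_i(v_i)$ be member $i$'s \emph{approval probability}. Any $a\in(0,1]^n$ determines an acceptance probability $P>0$ and a distribution of the set of yes votes conditional on acceptance:
\[
Q_a(S)=\frac1P\prod_{i\in S}a_i\prod_{i\notin S}(1-a_i),\qquad S\in\W.
\]
Member $i$'s \emph{conditional approval probability} is $\pi_i=\sum_{S\ni i}Q_a(S)$. A yes vote never makes acceptance less likely, so $\pi_i\ge a_i$.

For $z<\bar x_i$ and $\pi\in[0,1]$, let
\begin{gather*}
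R_i(z)=\E[X_i-z\mid X_i\ge z],\qquad L_i(z)=\E[z-X_i\mid X_i<z],\\
g_i(z,\pi)=\pi R_i(z)-(1-\pi)L_i(z),
\end{gather*}
with $L_i(z)=0$ if $F_i(z)=0$. Thus $g_i(z,\pi)$ is the expected gain over the cutoff $z$ for a member who has approved a fraction $\pi$ of the accepted alternatives. It is strictly increasing in $\pi$.

\begin{prop}\label{pr:char}
A vector $v$ is an equilibrium if and only if it is a real solution of \eqref{eq:bellman}. An equilibrium exists. Every equilibrium satisfies $a\in(0,1]^n$ and
\begin{equation}\label{eq:main}
g_i(v_i,\pi_i)=\frac{\kappa_i(v_i)}{P}>0,\qquad i\in N.
\end{equation}
\end{prop}

The proof is in Appendix~\ref{ap:char}. When we compare two equilibria $v$ and $v'$, a prime marks every quantity that belongs to the second.

\section{Multiplicity of equilibrium cutoffs}\label{sec:mult}

Log-concavity does not by itself deliver uniqueness. The first obstacle is a degenerate case under unanimity; \citet{F05} also treats exponential values separately.

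\begin{ex}\label{ex:exp}
Two members decide by unanimity. Values are exponential with mean one, $\delta_i=1$, and $c_i=c\in(0,1)$. Since $\pi_i=1$ and $R_i=1$ on $[0,\infty)$, equation \eqref{eq:main} reduces to $P=c$. Every $v\ge0$ with $v_1+v_2=\log(1/c)$ is an equilibrium.
\end{ex}

Any discounting removes this indeterminacy, and all of these equilibria have the same duration. The second obstacle is of a different kind and comes from the voting rule.

\begin{ex}\label{ex:weighted}
The committee consists of a chair with weight $601$, ten seniors with weight $301$ each, and $300$ juniors with weight $1$ each. Acceptance requires $3310$ of the total weight $3911$. In other words, one dissent is tolerated among the chair and the seniors, but the chair can be overruled only if all juniors vote yes. All values are uniform on $[0,1]$, and $\delta_i=1$ for all $i$.

There are positive search costs, one for each of the three ranks, for which the game has two equilibria. In the first, seniors use the cutoff $19/21$, the chair uses $4/5$, and juniors approve everything. In the second, seniors use $91/101$, the chair's cutoff exceeds $0.84$, and the juniors are unanimous with probability below $0.024$. Search takes longer in the \emph{first} equilibrium. Appendix~\ref{ap:example} verifies these claims.
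\end{ex}

Here slow search sustains itself. Expecting a long wait, the juniors approve everything, so the chair's lone dissent is always overruled. Fewer of the accepted alternatives are then ones that a given senior opposed, and she responds by raising her standard. Each senior's adjustment is small, but together they slow the search enough to confirm the juniors' expectation.

\section{Regular distributions and the tracing property}\label{sec:structure}

We now introduce one condition on distributions and one on voting rules. The first governs how a single member reacts to her environment. The second excludes the feedback in Example~\ref{ex:weighted}.

\subsection{Regular distributions}

We drop the member's index when discussing a single distribution.

\begin{definition}[Regularity]
An atomless distribution $F$ with finite mean is \emph{regular} if, for all $z\le z'<\bar x$ and $\pi\in[\bar F(z),1]$,
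\[
g(z,\pi)>0\quad\Longrightarrow\quad g(z',\pi)\le g(z,\pi).
\]
\end{definition}

Taking $\pi=1$ shows that regularity makes $R$ nonincreasing. Conversely, $F$ is regular if $R$ is nonincreasing and $L$ is nondecreasing. In particular, \emph{every distribution with a log-concave density is regular}. Indeed, for such a density the functions $\int_z^\infty\bar F$ and $\int_{-\infty}^zF$ are log-concave \citep{P73,BB05}, and their logarithmic derivatives are $-1/R$ and $1/L$.

\begin{ex}\label{ex:ifr}
Let the density be $1/8$ on $[0,2]$ and $3/4$ on $(2,3]$. The hazard rate is increasing, and $R$ is strictly decreasing. However, $\bar F(2)=3/4$ and, for $s\in[0,1)$,
\[
g\left(2+s,\tfrac34\right)=\frac{3(1-s)}8-\frac{2+2s+3s^2}{4(2+6s)}.
\]
At $s=0$, the value and the right derivative both equal $1/8$. Hence $F$ is not regular.
\end{ex}

Regularity will be used in the following form.

\begin{lem}\label{lem:member}
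Let $F$ be regular. If $z\le z'<\bar x$, $\pi\ge\bar F(z)$, $g(z,\pi)>0$, and $\pi\ge\pi'$, then $g(z',\pi')\le g(z,\pi)$. The inequality is strict if $\pi>\pi'$.
\end{lem}

\begin{proof}
We have $g(z',\pi')\le g(z',\pi)\le g(z,\pi)$, and the first inequality is strict if $\pi>\pi'$.
\end{proof}

The hypotheses $\pi\ge\bar F(z)$ and $g(z,\pi)>0$ hold automatically at an equilibrium pair $(v_i,\pi_i)$. The next assumption adds to regularity a clause that excludes Example~\ref{ex:exp}. That clause is vacuous if all members discount or if nobody has a veto.

\medskip
\noindent\textbf{Assumption R.} \textit{Every $F_i$ is regular. If $i$ is a veto member with $\delta_i=1$, then $R_i$ is strictly decreasing.}

\subsection{Duration and cutoffs}

The results of this subsection hold for every voting rule.

\begin{lem}\label{lem:convex}
Let $a,a'\in(0,1]^n$ satisfy $(a_i-a_i')(\pi_i-\pi_i')\le0$ for all $i$. Then $\pi=\pi'$, and $a_i=a_i'$ for every member without a veto.
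\end{lem}

\begin{proof}
Let $i$ have no veto. Since $N\setminus\{i\}\in\W$, we have $\pi_i=1$ if and only if $a_i=1$. The hypothesis therefore implies that $a_i=1$ if and only if $a_i'=1$. Let $M$ be the set of members without a veto for whom $a_i<1$. For $i\in M$, put $\theta_i=\log(a_i/(1-a_i))$.

Both $Q_a$ and $Q_{a'}$ have as their support the winning coalitions that contain $N\setminus M$. On this support, $\log Q_a(S)$ equals $\sum_{i\in S\cap M}\theta_i$ plus a constant. Hence
\[
\sum_S\bigl(Q_a(S)-Q_{a'}(S)\bigr)\bigl(\log Q_a(S)-\log Q_{a'}(S)\bigr)
=\sum_{i\in M}(\theta_i-\theta_i')(\pi_i-\pi_i')\le0.
\]
Every term on the left is nonnegative, so $Q_a=Q_{a'}$ and $\pi=\pi'$. For $i\in M$, the identity $e^{\theta_i}=Q_a(N)/Q_a(N\setminus\{i\})$ gives $a_i=a_i'$.
\end{proof}

\begin{prop}\label{pr:duration}
Under Assumption R and any voting rule, two equilibria with the same expected duration coincide.
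\end{prop}

\begin{proof}
Let $P=P'$. If $a_i>a_i'$ and $\pi_i>\pi_i'$, then $v_i<v_i'$, and Lemma~\ref{lem:member} and \eqref{eq:main} give $\kappa_i(v_i')<\kappa_i(v_i)$. This is impossible. The same applies with the equilibria interchanged, so the hypothesis of Lemma~\ref{lem:convex} holds.

A member without a veto therefore has $a_i=a_i'$ and $\pi_i=\pi_i'$. These two numbers determine $m_i=\E[X_i\mid A(v)]$. By \eqref{eq:bellman}, both $v_i$ and $v_i'$ solve $z+\kappa_i(z)/P=m_i$, so they are equal.

For a veto member, $\pi_i=\pi_i'=1$, so both cutoffs solve $R_i(z)=\kappa_i(z)/P$. The left side is nonincreasing and the right side is nondecreasing. By Assumption R, at least one is strictly monotone, so again $v_i=v_i'$.
\end{proof}

\subsection{Compound quota rules}

\begin{definition}[Compound quota rule]
Consider a rooted tree whose leaves are the members, each appearing once. Every internal node $u$ has a quota $q_u$ between one and its number of children. A leaf approves if the member votes yes, and node $u$ approves if at least $q_u$ of its children do. The associated \emph{compound quota rule} accepts the alternative if the root approves.
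\end{definition}

Such rules have the following \emph{tracing property}. We state it for two vectors of quotas, because this costs little and yields the comparative statics in Section~\ref{sec:cs}.

\begin{lem}\label{lem:trace}
Let $\W$ and $\W'$ be compound quota rules on the same tree, with $q_u\ge q_u'$ at every node. Let $a,a'\in(0,1]^n$, and compute $(P,\pi)$ from $(\W,a)$ and $(P',\pi')$ from $(\W',a')$. If $P>P'$, then some member $i$ satisfies
\[
a_i>a_i'\qquad\text{and}\qquad\pi_i\ge\pi_i'.
\]
\end{lem}

Appendix~\ref{ap:trace} finds this member by walking down the tree. At each node, it moves to the child whose odds of approval have risen by the largest factor. That child becomes more likely to approve both when its parent approves and when its parent does not. The two inequalities therefore pass from parent to child.

\section{Uniqueness under compound quota rules}\label{sec:unique}

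\begin{theorem}\label{th:unique}
Under Assumption R and any compound quota rule, there is exactly one equilibrium.
\end{theorem}

\begin{proof}
Existence is part of Proposition~\ref{pr:char}. Let $v$ and $v'$ be equilibria, and suppose that $P>P'$. Lemma~\ref{lem:trace} gives a member $i$ with $v_i<v_i'$ and $\pi_i\ge\pi_i'$. By Lemma~\ref{lem:member} and \eqref{eq:main},
\begin{equation}\label{eq:contra}
\frac{\kappa_i(v_i')}{P'}=g_i(v_i',\pi_i')\le g_i(v_i,\pi_i)=\frac{\kappa_i(v_i)}{P}.
\end{equation}
This contradicts $\kappa_i(v_i')\ge\kappa_i(v_i)>0$ and $P'<P$. By symmetry $P=P'$, and Proposition~\ref{pr:duration} gives $v=v'$.
\end{proof}

Regularity cannot be replaced by a weaker condition. Call a rule \emph{bicameral} if the members form two chambers of equal size, both chambers use the same quota, and both must approve.

\begin{theorem}\label{th:sharp}
For an atomless distribution $F$ with finite mean, the following are equivalent:
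\begin{enumerate}
\item[(i)] $F$ is regular;
\item[(ii)] the equilibrium is unique in every committee with a compound quota rule in which $F_i=F$ and $\delta_i<1$ for all $i$;
\item[(iii)] the equilibrium is unique in every bicameral committee in which all members have distribution $F$, a common discount factor $\delta<1$, and a common cost $c>0$.
\end{enumerate}
\end{theorem}

Theorem~\ref{th:unique} shows that (i) implies (ii), and (iii) is a special case of (ii). Appendix~\ref{ap:sharp} closes the circle. Given a distribution that is not regular, it constructs an equilibrium in which the two chambers use different cutoffs. Exchanging the chambers produces a second equilibrium.

Under unanimity, the proofs of Proposition~\ref{pr:duration} and Theorem~\ref{th:unique} use regularity only at $\pi=1$. The distribution in Example~\ref{ex:ifr} therefore always yields a unique equilibrium under unanimity, although by Theorem~\ref{th:sharp} it does not do so under every bicameral rule.

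For rules outside the compound class, uniqueness still holds if frictions are small.

\begin{theorem}\label{th:patient}
Fix any voting rule without veto members, and regular distributions $F_i$ with bounded supports. There is an $\varepsilon>0$ such that the equilibrium is unique whenever $\delta_i\ge1-\varepsilon$ and $c_i\le\varepsilon$ for all $i$.
\end{theorem}

The proof is in Appendix~\ref{ap:patient}. The threshold $\varepsilon$ depends on the rule and on the distributions. The rule in Example~\ref{ex:weighted} has no veto members, so the restriction to small frictions cannot be dropped.

\section{Applications}\label{sec:app}

\subsection{Majority and supermajority committees}

A quota rule is a compound quota rule with a single internal node, and it has veto members only if $q=n$.

\begin{cor}\label{cor:quota}
Suppose that every $F_i$ has a log-concave density. Under any quota $q<n$, the equilibrium is unique for all discount factors and search costs satisfying \eqref{eq:friction}. The same holds for $q=n$ if all members discount.
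\end{cor}

With identical members, every permutation of an equilibrium is an equilibrium. The symmetric equilibrium of \citet{AAV10} is therefore the only equilibrium of their model.

\subsection{Vetoes, chambers, and tiers}

Theorem~\ref{th:unique} covers a hiring decision that needs a majority in each of several departments and the consent of a dean. It covers two-tier systems in which each delegation decides by its own quota and then casts one vote. It also covers the Security Council rule without abstentions, which requires all five permanent members and at least four of the ten others.

For small committees, no restriction on the rule is needed.

\begin{cor}
If $n\le3$ and Assumption R holds, the equilibrium is unique under every voting rule.
\end{cor}

\begin{proof}
A member whose vote never matters does not affect the others, and her cutoff is the unique solution of $\kappa_i(z)=P(\mu_i-z)$. Remove all such members. Up to relabeling, the remaining rule is a quota rule, or ``1 and (2 or 3),'' or ``1 or (2 and 3).'' Each of these is a compound quota rule.
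\end{proof}

\section{Monotone comparative statics}\label{sec:cs}

In this section, we compare two committees that have the same distributions, use compound quota rules on the same tree, and satisfy Assumption R. Write $\kappa_i'\succeq\kappa_i$ if $\kappa_i'(z)\ge\kappa_i(z)$ whenever $\kappa_i(z)>0$. Write $\kappa_i'\succ\kappa_i$ if the inequality is strict at all such $z$. An increase in $c_i$ gives $\kappa_i'\succ\kappa_i$. So does a decrease in $\delta_i$ when $c_i=0$.

\subsection{Search duration}

\begin{prop}\label{pr:cs1}
If $q_u'\le q_u$ at every node and $\kappa_i'\succeq\kappa_i$ for every member, then $P'\ge P$.
\end{prop}

\begin{proof}
Suppose that $P>P'$. Lemma~\ref{lem:trace} gives a member with $v_i<v_i'$ and $\pi_i\ge\pi_i'$. As in \eqref{eq:contra}, we get $\kappa_i'(v_i')/P'\le\kappa_i(v_i)/P$. But $\kappa_i'(v_i')\ge\kappa_i(v_i')\ge\kappa_i(v_i)>0$, a contradiction.
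\end{proof}

Thus tightening the quota of any subcommittee weakly lengthens the search, after all members have adjusted their standards. \citet{AAV10} study the effect of the quota in the symmetric equilibrium of a symmetric committee. Proposition~\ref{pr:cs1} requires no symmetry and applies at every level of the hierarchy.

\subsection{Acceptance standards}

\begin{prop}
Suppose that the two committees differ only in member $i$'s delay cost, with $\kappa_i'\succ\kappa_i$. Then $v_i'<v_i$.
\end{prop}

\begin{proof}
Suppose that $v_i'\ge v_i$, so $a_i'\le a_i$. By Proposition~\ref{pr:cs1}, $P'\ge P$. If $P'>P$, Lemma~\ref{lem:trace} gives a member $j$ with $a_j'>a_j$ and $\pi_j'\ge\pi_j$. Necessarily $j\ne i$, so her delay cost is unchanged, and we reach the contradiction in \eqref{eq:contra} with the equilibria interchanged. Hence $P'=P$.

As in the proof of Proposition~\ref{pr:duration}, $(a_j-a_j')(\pi_j-\pi_j')\le0$ for all $j\ne i$. For member $i$, equation \eqref{eq:main} gives $g_i(v_i',\pi_i')>g_i(v_i,\pi_i)$, so Lemma~\ref{lem:member} forces $\pi_i'>\pi_i$. The hypothesis of Lemma~\ref{lem:convex} therefore holds for all members. Its conclusion $\pi=\pi'$ is a contradiction.
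\end{proof}

\section{Conclusion}\label{sec:concl}

With independent private values, heterogeneity among committee members is not a source of multiple equilibria under quota rules or their compounds. Regularity is exactly the condition on values that guarantees uniqueness across these rules. Unequal voting weights can create multiplicity even when values are uniform.

We have not characterized the voting rules that guarantee uniqueness. The proof of Theorem~\ref{th:unique} applies to any rule with the tracing property, and it would be useful to describe these rules combinatorially. Correlated values also remain open. Independence is what allows each member's payoff to be summarized by her cutoff, her conditional approval probability, and the duration of search.

\appendix
\section{Proofs}

\subsection{Proof of Proposition~\ref{pr:char}}\label{ap:char}

\step{Step 1: Characterization.}
If an equilibrium had $P=0$, each member's continuation payoff would be $-c_i/(1-\delta_i)$, read as $-\infty$ when $\delta_i=1$. By \eqref{eq:friction}, this is less than $\mu_i$. All members would then approve with positive probability, giving $P>0$. Likewise, a solution of \eqref{eq:bellman} with $P=0$ would have $\kappa_i(v_i)=0$ and hence $v_i<\mu_i$ for all $i$, which is impossible. When $P>0$, the continuation payoff is finite and is the unique solution of the linear recursion. Thus equilibria and solutions of \eqref{eq:bellman} coincide.

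Whenever $P>0$, the mean $m_i=\E[X_i\mid A(v)]$ is at least $\mu_i$, because the probability of acceptance is nondecreasing in $X_i$. In equilibrium, $\kappa_i(v_i)=P(m_i-v_i)$. If $\kappa_i(v_i)\le0$, then $v_i\ge m_i\ge\mu_i$, so $\kappa_i(v_i)\ge\kappa_i(\mu_i)>0$, a contradiction. Hence $\kappa_i(v_i)>0$ and $v_i<m_i\le\bar x_i$, so $a_i>0$. Given member $i$'s vote, $X_i$ is independent of acceptance. Therefore $m_i-v_i=g_i(v_i,\pi_i)$, which is \eqref{eq:main}.

\step{Step 2: Existence.}
The continuous function $\kappa_i(z)-\E(X_i-z)^+$ is negative for very small $z$ and positive for very large $z$. Let $v_i^*$ be a zero. If $v_i^*\ge\bar x_i$, we would have $0=\kappa_i(v_i^*)\ge\kappa_i(\mu_i)>0$. So $v_i^*<\bar x_i$, and $P_0=\prod_i\bar F_i(v_i^*)>0$.

For $v\le v^*$, we have $P\ge P_0$. Let $T_i(v)$ be the zero of the strictly increasing affine function
\[
z\longmapsto\kappa_i(z)-\E[(X_i-z)\mathbf 1_{A(v)}]=\kappa_i(z)-P(m_i-z).
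\]
This function is nonnegative at $v_i^*$. It is nonpositive at $\underline v_i=\mu_i-\kappa_i(\mu_i)/P_0$, because
\[
\kappa_i(\underline v_i)\le\kappa_i(\mu_i)=P_0(\mu_i-\underline v_i)\le P(m_i-\underline v_i).
\]
Thus $T$ maps $\prod_i[\underline v_i,v_i^*]$ into itself. It is continuous because the distributions are atomless. Brouwer's theorem gives a solution of \eqref{eq:bellman}. \qed

\subsection{Equilibria in Example~\ref{ex:weighted}}\label{ap:example}

\step{Step 1: Equilibrium conditions.}
For uniform values and $v_i\in[0,1)$, we have $R_i(v_i)=a_i/2$ and $L_i(v_i)=(1-a_i)/2$. Equation \eqref{eq:bellman} becomes
\[
a_i-(1-\pi_i)=2c_i/P.
\]
If instead $2c_i\ge P$, member $i$'s equation is satisfied by $a_i=1$ and $v_i=\frac12-c_i/P\le0$.

Let each senior approve with probability $\alpha$, the chair with probability $\beta$, and each junior with probability $1-b$. Put
\[
\gamma=(1-b)^{300},\qquad y=\frac{1-\alpha}\alpha,\qquad
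\omega=\frac{\gamma(1-\beta)}\beta,\qquad Z=1+10y+\omega.
\]
An alternative is accepted if the chair approves and at most one senior dissents, or if the chair is the only dissenter in the committee. Hence $P=\beta\alpha^{10}Z$. Conditional on acceptance, a given senior dissents with probability $y/Z$, the chair with probability $\omega/Z$, and a given junior with probability $b(1-\omega/Z)$. Let $c_S$, $c_C$, and $c_J$ be the costs of seniors, the chair, and juniors. The equilibrium conditions are
\begin{equation}\label{eq:exSC}
\alpha-\frac yZ=\frac{2c_S}P,\qquad\beta-\frac\omega Z=\frac{2c_C}P,
\end{equation}
together with
\begin{equation}\label{eq:exJ}
1-b\left(2-\frac\omega Z\right)=\frac{2c_J}P,\qquad\text{or else}\qquad b=0\text{ and }2c_J\ge P.
\end{equation}

\step{Step 2: The slow equilibrium.}
Take $\alpha=2/21$, $\beta=1/5$, and $b=0$. Then $y=19/2$, $\omega=4$, $Z=100$, and the acceptance probability is $P_1=20(2/21)^{10}$. The left sides in \eqref{eq:exSC} are $1/4200$ and $4/25$. Set
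\[
2c_S=P_1/4200,\qquad 2c_C=4P_1/25.
\]
This profile is an equilibrium provided that $2c_J\ge P_1$.

\step{Step 3: The fast equilibrium.}
Take $\alpha=10/101$, so that $y=9.1$ and $Z=92+\omega$. Treating $\omega$ as a parameter, define the increasing functions
\[
\lambda(\omega)=4200\left(\alpha-\frac yZ\right)=\frac{4200(10\omega+0.9)}{101(92+\omega)},
\qquad\beta(\omega)=\frac\omega Z+\frac4{25}\lambda(\omega).
\]
Both equations in \eqref{eq:exSC} hold if $P_2=\beta\alpha^{10}Z$ satisfies $P_1/P_2=\lambda$. This requirement is
\[
\lambda\beta Z=20(101/105)^{10}=13.56\ldots
\]
Direct evaluation gives
\[
\begin{array}{c|ccc}
\omega&\lambda&\beta&\lambda\beta Z\\\hline
1/10&0.8578\ldots&0.1383\ldots&10.93\ldots\\
1/8&0.9704\ldots&0.1566\ldots&14.00\ldots
\end{array}
\]
By continuity, there is a solution $\omega\in(1/10,1/8)$. At this solution, $\lambda<0.971$ and $0.138<\beta<0.157$. Hence $\gamma=\omega\beta/(1-\beta)$ lies in $(0.016,0.024)$, and
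\[
0<b=1-\gamma^{1/300}\le\frac{\log(1/\gamma)}{300}<0.014.
\]
Define $c_J$ by the first equation in \eqref{eq:exJ}. The profile is then an equilibrium. Moreover,
\[
2c_J>(1-2b)P_2>0.972\,P_2>\lambda P_2=P_1.
\]
So the profile in Step 2 is an equilibrium for the same costs, and $P_1<P_2$. \qed

\subsection{Proof of Lemma~\ref{lem:trace}}\label{ap:trace}

We first treat a single node. Under $\Pr$ and $\Pr'$, let $\xi_1,\dots,\xi_d$ be independent Bernoulli variables with parameter vectors $a$ and $a'$ in $(0,1]^d$, respectively. Put $K=\sum_l\xi_l$.

\begin{alem}\label{lem:node}
Let $1\le q'\le q\le d$, and suppose that $\Pr(K\ge q)>\Pr'(K\ge q')$. Then some $j$ satisfies $a_j>a_j'$ and
\begin{align*}
\Pr(\xi_j=1\mid K\ge q)&\ge{\Pr}'(\xi_j=1\mid K\ge q'),\\
\Pr(\xi_j=1\mid K<q)&\ge{\Pr}'(\xi_j=1\mid K<q').
\end{align*}
The second inequality is asserted only when $\Pr(K<q)>0$.
\end{alem}

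\begin{proof}
We use the following fact: the convolution of two finitely supported, nonnegative, log-concave sequences without internal zeros is again such a sequence \citep{KG71}. In particular, the elementary symmetric polynomials in positive variables form a log-concave sequence.

\step{Step 1: The choice of $j$.}
Let $y_l=(1-a_l)/a_l$ be the odds of dissent, and define $y_l'$ likewise. Since $q\ge q'$, the hypothesis implies that $a_l>a_l'$ for some $l$. Let $j$ minimize $y_l/y_l'$ among the indices with $y_l'>0$, and call the minimum $\lambda$. Then $\lambda<1$, so $a_j>a_j'$, and
\begin{equation}\label{eq:odds}
y_j=\lambda y_j',\qquad y_l\ge\lambda y_l'\quad\text{for all }l.
\end{equation}

Let $D=d-K$. For a non-empty integer interval $I\subseteq\{0,\dots,d\}$, let $h(y,I)$ be the probability that $\xi_j=0$ given $D\in I$, when the odds are $y$. It suffices to show that
\begin{equation}\label{eq:h}
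h(y,I)\le h(y',I')
\end{equation}
whenever both sides are defined and each endpoint of $I$ is at most the corresponding endpoint of $I'$. Indeed, the lemma follows by taking $I=[0,d-q]$ with $I'=[0,d-q']$, and then $I=[d-q+1,d]$ with $I'=[d-q'+1,d]$. The hypothesis ensures that $\Pr'(K<q')>0$.

We may assume that $\lambda$ and all odds are positive. Otherwise, replace $\lambda$ by $\max\{\lambda,\epsilon\}$ and each $y_l'$ by $y_l'+\epsilon$. Then raise each $y_l$ by the least amount that restores \eqref{eq:odds}, and let $\epsilon\to0$ at the end.

\step{Step 2: Changing the odds of other voters.}
We show that $h(y,I)$ is nonincreasing in $y_l$ for $l\ne j$. Let $f_k$ be the $k$th elementary symmetric polynomial in the odds other than $y_j$ and $y_l$, with $f_0=1$ and $f_k=0$ outside $0\le k\le d-2$. Put $U_r=\sum_{k\in I}f_{k-r}$. Then
\[
h(y,I)=\frac{y_j(U_1+y_lU_2)}{y_j(U_1+y_lU_2)+U_0+y_lU_1}.
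\]
The derivative in $y_l$ has the sign of $U_0U_2-U_1^2$. Up to reflection, $(U_r)$ is the convolution of $(f_k)$ with the indicator of an interval. It is therefore log-concave, and the derivative is nonpositive. By \eqref{eq:odds}, $h(y,I)\le h(\lambda y',I)$.

\step{Step 3: Scaling all odds.}
Let $e_k$ be the $k$th elementary symmetric polynomial in $(y_l')_{l\ne j}$, with $e_{-1}=e_d=0$. Under both $y'$ and $\lambda y'$, the probability that $\xi_j=0$ given $D=k$ is
\[
\phi(k)=\frac{y_j'e_{k-1}}{y_j'e_{k-1}+e_k}.
\]
Log-concavity of $(e_k)$ makes $\phi$ nondecreasing.

Compare the law of $D$ given $D\in I$ under $\lambda y'$ with its law given $D\in I'$ under $y'$. On $I\cup I'$, their likelihood ratio is proportional to $\lambda^k\mathbf 1_I(k)/\mathbf 1_{I'}(k)$, with values in $[0,\infty]$. This ratio is nonincreasing in $k$, so the first law is stochastically smaller than the second. Averaging $\phi$ gives $h(\lambda y',I)\le h(y',I')$. Together with Step 2, this proves \eqref{eq:h}.
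\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:trace}]
For any node $u$, let $a_u>0$ be the probability that it approves, and let $\pi_u$ be that probability conditional on acceptance. Call $u$ \emph{marked} if $a_u>a_u'$ and $\pi_u\ge\pi_u'$. The root is marked, since $P>P'$ and both of its conditional probabilities equal one. It suffices to show that every marked internal node has a marked child.

Let $u$ be marked. Its children decide independently, because their sets of leaves are disjoint. Let $j$ be the child given by Lemma~\ref{lem:node}, so $a_j>a_j'$. Let $\sigma_1$ and $\sigma_0$ be the probabilities that $j$ approves given that $u$ does and does not approve, respectively. Lemma~\ref{lem:node} gives $\sigma_1\ge\sigma_1'$ and, if $a_u<1$, also $\sigma_0\ge\sigma_0'$. Monotonicity of the quota gives $\sigma_1'\ge a_j'\ge\sigma_0'$.

Acceptance depends on the votes below $u$ only through the decision of $u$. Given that decision, acceptance is therefore independent of the decision of $j$. It follows that
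\[
\pi_j=\pi_u\sigma_1+(1-\pi_u)\sigma_0
\ \ge\ \pi_u\sigma_1'+(1-\pi_u)\sigma_0'
\ \ge\ \pi_u'\sigma_1'+(1-\pi_u')\sigma_0'=\pi_j'.
\]
If $a_u=1$, then $\pi_u=1$ and the term containing $\sigma_0$ is absent. Thus $j$ is marked.
\end{proof}

\subsection{Proof of Theorem~\ref{th:sharp}}\label{ap:sharp}

It remains to show that (iii) fails if $F$ is not regular. Choose $z<z'<\bar x$ and $\pi\in[\bar F(z),1]$ with $0<g(z,\pi)<g(z',\pi)$.

Consider a chamber with $d$ members and quota $q$, in which everyone uses a cutoff $x<\bar x$. Let $K$ be the number of yes votes, and define
\[
B(x)=\Pr(K\ge q),\qquad\Psi(x)=\E[X_1-x\mid K\ge q].
\]
Both functions are continuous, $B$ is positive, and $\Psi(x)\ge\mu-x$. By symmetry, $\Psi(x)=g(x,p(x))$, where $p(x)=\E[K\mid K\ge q]/d$.

\step{Step 1: The size of the chambers.}
We choose $d$ and $q$ so that $0<\Psi(z)<\Psi(z')$. If $\pi=1$, take $d=q=1$.

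If $\pi<1$, raise $\pi$ slightly so that it is rational, $\bar F(z)<\pi<1$, and the strict inequalities for $g$ still hold. Take $d$ such that $q=\pi d$ is an integer. For $x\in\{z,z'\}$, $a=\bar F(x)$, and $k\ge q$,
\[
\frac{\Pr(K=k+1)}{\Pr(K=k)}=\frac{(d-k)a}{(k+1)(1-a)}\le\frac{(1-\pi)a}{\pi(1-a)}<1.
\]
Hence $\E[K-q\mid K\ge q]$ is bounded uniformly in $d$, and $p(x)\to\pi$ as $d\to\infty$. Any sufficiently large such $d$ will do.

\step{Step 2: The delay cost.}
Since $\Psi(x)\to\infty$ as $x\to-\infty$, there is a largest $z_0<z$ with $\Psi(z_0)=\Psi(z')$. For $x\in(z_0,z]$, we have $\Psi(x)<\Psi(z')$. For such $x$, let $\kappa$ be the affine function with
\begin{equation}\label{eq:fit}
\kappa(x)=B(x)B(z')\Psi(x),\qquad\kappa(z')=B(x)B(z')\Psi(z').
\end{equation}
Its slope $r$ is positive. As $x$ decreases to $z_0$, the function $\kappa$ converges pointwise to the positive constant $B(z_0)B(z')\Psi(z')$. Fix $x$ close enough to $z_0$ that $\kappa(0)>0$ and $\kappa(\mu)>0$. Then $\kappa$ is the delay cost of a member with $\delta=1/(1+r)<1$ and $c=\delta\kappa(0)>0$, and \eqref{eq:friction} holds.

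\step{Step 3: Two equilibria.}
Take two such chambers, one using the cutoff $x$ and the other using $z'$. The chambers vote independently, so $P=B(x)B(z')$, and \eqref{eq:fit} is exactly \eqref{eq:bellman}. This profile is therefore an equilibrium. So is the different profile obtained by exchanging the chambers. \qed

\subsection{Proof of Theorem~\ref{th:patient}}\label{ap:patient}

Suppose that the claim is false. Then there is a sequence of parameters with $\delta_i\to1$ and $c_i\to0$ for all $i$, each term of which admits two distinct equilibria $v$ and $v'$. We suppress the sequence index. By Proposition~\ref{pr:duration}, we can label the equilibria so that $P>P'$. Let $\eta=\max_i\kappa_i(\bar x_i)$. Then $\eta\to0$, and all equilibrium delay costs lie in $(0,\eta]$. Pass to a subsequence along which $a$ and $a'$ converge.

\step{Step 1: Both limits lie in $(0,1)^n$.}
We give the argument for $a$. Let $S=\{j:a_j\to0\}$, and suppose that $S$ contains some $i$. For $j\in S$, we have $v_j\to\bar x_j$, so $R_j(v_j)\to0$ and $L_j(v_j)\to\bar x_j-\mu_j>0$. Since $g_j(v_j,\pi_j)>0$, it follows that $\pi_j\to1$. Thus, conditional on acceptance, all members of $S$ vote yes with probability tending to one.

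But $i$ has no veto, so $P\ge\prod_{j\ne i}a_j$. The same conditional probability is therefore at most
\[
\frac{\prod_{j\in S}a_j}{P}\le\frac{a_i}{\prod_{j\notin S}a_j}\longrightarrow0.
\]
Hence $S$ is empty, and $P$ is bounded away from zero. Finally, $v_j=m_j-\kappa_j(v_j)/P\ge\mu_j-\eta/P$, so $\lim a_j\le\bar F_j(\mu_j)<1$ for every $j$.

\step{Step 2: A lower bound.}
Let $\theta_i=\log(a_i/(1-a_i))$, and define $\theta'$ likewise. By Step 1, both vectors eventually lie in a fixed compact box. The vector $\pi$ is the gradient of
\[
\theta\longmapsto\log\sum_{S\in\W}\exp\sum_{i\in S}\theta_i.
\]
The Hessian of this function is the covariance matrix of the votes under $Q_a$. It is positive definite, because $Q_a$ gives positive probability to $N$ and to every $N\setminus\{i\}$. Also, $1/P$ is a smooth function of $\theta$. Hence there are constants $\sigma,C>0$, independent of the sequence index, such that
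\begin{equation}\label{eq:lower}
(\theta-\theta')\cdot(\pi-\pi')\ge\sigma\|\theta-\theta'\|^2,
\qquad0<\frac1{P'}-\frac1P\le C\|\theta-\theta'\|.
\end{equation}

\step{Step 3: An upper bound.}
If $a_i>a_i'$, then $\pi_i<\pi_i'$, since otherwise \eqref{eq:contra} gives a contradiction. Such a member contributes a negative term to the inner product in \eqref{eq:lower}.

If $a_i<a_i'$, then $v_i'<v_i$, and regularity gives $g_i(v_i,\pi_i')\le g_i(v_i',\pi_i')$. Consequently,
\begin{align*}
(\pi_i'-\pi_i)\bigl(R_i(v_i)+L_i(v_i)\bigr)
&=g_i(v_i,\pi_i')-g_i(v_i,\pi_i)\\
&\le\frac{\kappa_i(v_i')}{P'}-\frac{\kappa_i(v_i)}P
\le\eta\left(\frac1{P'}-\frac1P\right).
\end{align*}
By Step 1, $v_i$ eventually stays in a compact subset of $(-\infty,\bar x_i)$, on which $R_i$ is continuous and positive. Summing over members, we obtain
\[
(\theta-\theta')\cdot(\pi-\pi')\le C'\eta\,\|\theta-\theta'\|^2
\]
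for a constant $C'$. Since $\theta\ne\theta'$ and $\eta\to0$, this contradicts \eqref{eq:lower}. \qed

\end{document}
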